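\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\begin{document}
\title{Intersections of longest cycles and largest bonds in planar and highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bond of a graph is a minimal non-empty edge cut. H.~Wu conjectured that in a 3-connected graph, every longest cycle shares an edge with every largest bond. We disprove this conjecture and determine by how much it can fail.

First, we construct infinitely many 3-connected cubic planar graphs in which no longest cycle meets any largest bond. Second, we consider a longest cycle and a largest bond that are disjoint in a $k$-connected graph. Either one can be rerouted to meet the other while keeping a $(k-1)/k$ fraction of its size, and we prove that both bounds are best possible, simultaneously, for every $k\ge 3$. The lower bounds follow from covering arguments. For $k=3$, the extremal graphs are planar and rely on a recursive gadget that imitates a weighted edge without lowering the connectivity.
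\end{abstract}

\section{Introduction}
Connectivity tends to force the extremal substructures of a graph to overlap. The best known instance is Smith's conjecture on pairs of longest cycles. In this paper we study the corresponding question for a longest cycle and its dual object, a largest bond. A \emph{bond} of a connected graph $G$ is the set of edges between the parts of a partition of $V(G)$ into two non-empty sets, each inducing a connected subgraph. Throughout, $c(G)$ is the length of a longest cycle and $c^*(G)$ is the size of a largest bond. A cycle and a bond \emph{meet} if they have a common edge.

\subsection{Background}
Any two longest cycles of a 2-connected graph intersect. Smith conjectured that in a $k$-connected graph they have at least $k$ common vertices (see \cite{Bondy}). Chen, Faudree and Gould \cite{CFG} proved the bound $\Omega(k^{3/5})$. It was raised to $\Omega(k^{5/8})$ by Groenland et al.\ \cite{GLSTY} and to $\Omega(k^{2/3})$ by Ma and Zhao \cite{MZ}. Recently, Ma, Ning and Zhao \cite{MNZ} obtained the linear bound $k/600$.

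The proof in \cite{MZ} rests on what its authors call a \emph{winning certificate}. Menger's Theorem supplies many disjoint paths between the two cycles. Some of these paths are used to build new cycles which cover all the old edges and have greater total length. Averaging then produces a long cycle.

Bonds are the circuits of the dual matroid, and the bonds of a connected plane graph correspond to the cycles of its dual graph. Their size in 3-connected graphs was studied by Ding, Dziobiak and Wu \cite{DDW}. The following conjecture predicts that the two kinds of extremal object cannot avoid each other.

\begin{conjecture}[H.~Wu; see \cite{Ren}]\label{conj:Wu}
In a simple 3-connected graph, every longest cycle meets every largest bond.
\end{conjecture}

\noindent For a polyhedron, this says that every longest cycle of its graph crosses every longest cycle of the dual. The conjecture is clear for Hamiltonian graphs, so it holds for 4-connected planar graphs by Tutte's theorem \cite{Tutte56}. Ren \cite{Ren} verified it for graphs with $n$ vertices and $m$ edges that satisfy $c(G)\ge n-3$ or $c^*(G)\ge m-n-1$. To our knowledge it has remained open in general. If it fails, one may still hope that high connectivity restores it, or that it is approximately true.

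\begin{problem}\label{prob:k}
Let $G$ be $k$-connected. How long a cycle can be made to meet a given largest bond of $G$, and how large a bond can be made to meet a given longest cycle?
\end{problem}

\subsection{Main results}
Our first result disproves Conjecture~\ref{conj:Wu} in a very restricted class.

\begin{thm}\label{thm:cubic}
There are infinitely many 3-connected cubic planar graphs in which no longest cycle meets any largest bond.
\end{thm}

We next turn to Problem~\ref{prob:k}. A classical averaging argument over $k$ objects, similar to the certificates of \cite{MZ}, works for bonds as well as for cycles.

\begin{thm}\label{thm:lower}
Let $k\ge2$, and let $C$ be a longest cycle and $B$ a largest bond of a $k$-connected graph $G$. If $C$ and $B$ do not meet, then
\begin{itemize}
\item[(1)] some cycle of length at least $\frac{k-1}{k}c(G)+2$ meets $B$, and
\item[(2)] some bond of size at least $\frac{k-1}{k}c^*(G)+2$ meets $C$.
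\end{itemize}
\end{thm}

\noindent Item (1) is not new: it follows from a theorem of Saito \cite{Saito} on long cycles through specified vertices. We include its short proof because item (2) is modelled on it.

Our main result shows that neither constant can be improved. Together with Theorem~\ref{thm:lower}, it determines the optimal constants in Problem~\ref{prob:k} for every $k\ge 3$.

\begin{thm}\label{thm:sharp}
For every $k\ge3$ and $\varepsilon>0$, there is a $k$-connected graph $G$, planar if $k=3$, such that
\begin{itemize}
\item[(1)] every cycle meeting a largest bond has length at most $\big(\frac{k-1}{k}+\varepsilon\big)c(G)$, and
\item[(2)] every bond meeting a longest cycle has size at most $\big(\frac{k-1}{k}+\varepsilon\big)c^*(G)$.
\end{itemize}
\end{thm}

\noindent Taking $\varepsilon<1/k$, we see that no connectivity assumption makes Conjecture~\ref{conj:Wu} true.

The extremal graphs match the proof of Theorem~\ref{thm:lower}. That proof cuts the cycle or the bond into $k$ pieces and discards one of them. We arrange that the pieces have equal size and that a discarded piece can never be recovered. Two classical tools are also used: substitution at cubic vertices, as in Tutte \cite{Tutte46} and Bondy and Simonovits \cite{BS}, and the doubling argument of Moon and Moser \cite{MM}.

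\medskip
In Section~2 we fix notation and study cycles and bonds across a 3-edge cut. Theorems~\ref{thm:cubic}, \ref{thm:lower} and \ref{thm:sharp} are proved in Sections~3, 4 and~5, respectively. Section~6 contains some open questions.

\section{Preliminaries}

\subsection{Notations}
All graphs are finite and simple, and we follow \cite{Diestel} for standard terminology. We write $e(G)$ for the number of edges of $G$ and $|C|$ for the length of a path or cycle $C$. For $Y\subseteq V(G)$, let $\delta(Y)$ be the set of edges with exactly one end in $Y$. If $\delta(Y)$ is a bond, then $Y$ and $V(G)\setminus Y$ are its \emph{sides}. A vertex is \emph{cubic} if it has degree three.

For a vertex $o$, let $c(G,o)$ be the maximum length of a cycle through $o$, and let $c^*(G,o)$ be the maximum size of a bond containing an edge at $o$. We use freely that the dual of a 3-connected plane graph is simple and 3-connected, and that duality exchanges cycles and bonds.

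\begin{define}\label{def:split}
Let $0<\rho<1$. A graph $G$ is {\bf $\rho$-split} if it has a subgraph $H$ such that every cycle with an edge outside $H$ has length at most $\rho\, c(G)$, and every bond with an edge in $H$ has size at most $\rho\, c^*(G)$.
\end{define}

In such a graph every longest cycle lies in $H$, while no largest bond has an edge in $H$. This gives the following.

\begin{obs}\label{obs:split}
Let $G$ be $\rho$-split. Then every cycle meeting a largest bond has length at most $\rho\,c(G)$, and every bond meeting a longest cycle has size at most $\rho\,c^*(G)$. In particular, no longest cycle meets a largest bond.
\end{obs}

\subsection{Gluing two graphs at cubic vertices}
Let $G_1,G_2$ be disjoint 3-connected graphs with cubic vertices $o_1,o_2$, and put $H_i=G_i-o_i$. Fix a bijection between the edges at $o_1$ and the edges at $o_2$. To {\bf glue} $G_1$ and $G_2$, take $H_1\cup H_2$ and add an edge $u_1u_2$ for each corresponding pair $o_1u_1$, $o_2u_2$. The three new edges are pairwise disjoint, and we call them \emph{links}. Let $G$ be the resulting graph. Contracting $H_{3-i}$ in $G$ gives back $G_i$.

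\begin{prop}\label{prop:glue}
The graph $G$ is 3-connected. If $G_1$ and $G_2$ are planar, then so is $G$.
\end{prop}

\begin{proof}
Let $Z$ be a set of at most two vertices. If $Z$ has at most one vertex in each $H_i$, then $H_1-Z$ and $H_2-Z$ are connected and some link survives. Otherwise, say $Z\subseteq V(H_1)$. Contracting the connected graph $H_2$ turns $G-Z$ into the connected graph $G_1-Z$. In both cases $G-Z$ is connected.

Three edges have only two cyclic orders. So after reflecting the drawing of $G_2$ if necessary, the links can be drawn without crossings.
\end{proof}

\begin{lemma}\label{lem:glue}
The following hold.
\begin{itemize}
\item[(1)] Every cycle of $G$ with an edge outside $H_1$ has length at most $c(G_1,o_1)+c(G_2)$.
\item[(2)] Every bond of $G$ with an edge in $H_1$ has size at most $c^*(G_1)+c^*(G_2,o_2)+3$.
\item[(3)] Every bond of $G_2$ with no edge at $o_2$ is a bond of $G$.
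\end{itemize}
\end{lemma}

\begin{proof}
A cycle as in (1) either lies in $H_2$ or uses exactly two links. In the latter case it contracts to a cycle through $o_i$ in $G_i$ for both $i$, and (1) follows. For (3), the vertex $o_2$ and its neighbours lie on one side of the bond, and we replace $o_2$ by the connected graph $H_1$.

For (2), let $X,Y$ be the sides of the bond. Call a link an \emph{$X$-link} if both of its ends are in $X$, and define $Y$-links in the same way. By symmetry, we may assume that there is at most one $Y$-link.

We claim that if both $X$ and $Y$ meet $H_i$, then the induced partition of $V(H_i)$ extends to the sides of a bond of $G_i$. If $X\subseteq V(H_i)$, then $Y$ contains $H_{3-i}$, and it suffices to contract this subgraph to $o_i$. Otherwise, every component of $H_i[X\cap V(H_i)]$ is incident with an $X$-link, so $(X\cap V(H_i))\cup\{o_i\}$ is connected in $G_i$. The set $Y\cap V(H_i)$ is also connected, because a path in $G[Y]$ that leaves $H_i$ and returns would use two $Y$-links. This proves the claim.

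Hence the bond has at most $c^*(G_1)$ edges in $H_1$, and it contains at most three links. Suppose that it also has an edge in $H_2$. Then each side meets both $H_1$ and $H_2$, so there is an $X$-link and a $Y$-link. Thus $o_2$ has neighbours on both sides, and the bond of $G_2$ given by the claim contains an edge at $o_2$. So at most $c^*(G_2,o_2)$ edges of our bond lie in $H_2$.
\end{proof}

To \emph{truncate} a cubic vertex is to glue a copy of $K_4$ at it, that is, to replace it by a triangle. The next lemma shows that repeated truncation lengthens cycles much faster than it enlarges bonds.

\begin{define}
A {\bf marked graph} is a 3-connected planar graph with a cubic vertex $o$, called the root, and a set of cubic vertices other than $o$, called marked. Given a marked graph $W$, set $W_0=W$, and obtain $W_{r+1}$ from $W_r$ by truncating all marked vertices and marking all the new vertices.
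\end{define}

\begin{lemma}\label{lem:inflate}
Let $W$ be a marked graph. Suppose that some cycle of $W-o$ contains $\mu$ marked vertices, and that every cycle through $o$ contains at most $\nu$ marked vertices. Then for all $r\ge0$,
\[
c(W_r-o)\ge 3^r\mu,\qquad c(W_r,o)\le 3^r\nu+|V(W)|,\qquad c^*(W_r)\le 2^re(W).
\]
\end{lemma}

\begin{proof}
A cycle through a cubic vertex can be routed through all three vertices of the triangle that replaces it. This gives the first inequality.

Each marked vertex of $W$ becomes a set of $3^r$ vertices of $W_r$, and exactly three edges leave this set. So a cycle of $W_r$ through $o$ enters each such set at most once and contracts to a cycle of $W$ through $o$. This gives the second inequality.

Let $D_r$ be the dual of $W_r$. The graph $D_{r+1}$ arises from $D_r$ by adding an independent set of new vertices, each joined to the three vertices of a facial triangle. Hence a cycle of $D_{r+1}$ with $s$ old vertices has length at most $2s$. If $s\ge3$, then these old vertices form a cycle of $D_r$ in the same order, since the neighbours of a new vertex are pairwise adjacent. So $s\le c(D_r)$ in every case. Therefore $c^*(W_{r+1})=c(D_{r+1})\le 2c(D_r)=2c^*(W_r)$, and the third inequality follows.
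\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}
We glue together two graphs. The first has long cycles and small bonds, and its longest cycles avoid the gluing vertex by a wide margin. The second is provided by the following lemma.

\begin{lemma}\label{lem:bipyramid}
For every $N\ge1$, there is a 3-connected cubic planar graph $G_2$ on $10N+6$ vertices with a vertex $o_2$ such that $c^*(G_2,o_2)\le 4N+5$, while some bond of size $5N+5$ has no edge at $o_2$.
\end{lemma}

\begin{proof}
Start with the bipyramid over a triangle $v_1v_2v_3$ with apexes $p$ and $p'$. Assign the edges of the Hamiltonian cycle $pv_1p'v_2v_3p$ to distinct incident faces as follows:
\[
pv_1\mapsto pv_1v_2,\quad v_1p'\mapsto p'v_1v_2,\quad p'v_2\mapsto p'v_2v_3,\quad v_2v_3\mapsto pv_2v_3,\quad v_3p\mapsto pv_3v_1.
\]
Let $f=p'v_3v_1$ be the remaining face. Whenever an edge $uv$ is assigned to a face $uvw$, draw a path $z_1\cdots z_N$ inside this face, join all its vertices to $u$ and $v$, and join $z_N$ to $w$. We obtain a plane triangulation $D$ on $5N+5$ vertices.

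Replacing each of the five edges $uv$ by $uz_1\cdots z_Nv$ gives a cycle of length $5N+5$ that uses no edge of $f$. Now consider a cycle that does use an edge of $f$. The original vertices divide it into at most five segments. One of them is this edge, and each of the others has at most $N$ inner vertices. So the cycle has length at most $4N+5$.

It remains to let $G_2$ be the dual of $D$, and $o_2$ the vertex corresponding to $f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cubic}.]
Let $W$ be Tutte's graph \cite{Tutte46}, a non-Hamiltonian 3-connected cubic planar graph with $46$ vertices and $69$ edges. Mark the vertices of a longest cycle of $W$, say $\mu$ in number, and choose an unmarked vertex $o$ as the root. A cycle through $o$ contains at most $\mu-1$ marked vertices, as otherwise it would be longer than $\mu$.

Fix $r\ge17$ and $N=70\cdot2^r$. Let $G$ be obtained by gluing $G_1=W_r$ at $o_1=o$ to the graph $G_2$ of Lemma~\ref{lem:bipyramid} at $o_2$. Then $G$ is cubic, and it is planar and 3-connected by Proposition~\ref{prop:glue}.

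We apply Lemmas~\ref{lem:glue} and~\ref{lem:inflate}. Since $3^r>700\cdot 2^r+52$, every cycle with an edge outside $H_1$ has length at most
\[
3^r(\mu-1)+46+(10N+6)<3^r\mu\le c(G).
\]
Every bond with an edge in $H_1$ has size at most
\[
69\cdot2^r+(4N+5)+3<5N+5\le c^*(G).
\]
Hence $G$ is $\rho$-split for some $\rho<1$, and Observation~\ref{obs:split} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
For each item, we build a family of $k$ objects that together cover every old edge at least $k-1$ times.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}.]
Let $X,Y$ be the sides of $B$, where $V(C)\subseteq X$. As $G$ has minimum degree at least $k$, we have $|C|>k$.

For (1), choose $y\in Y$. By the fan version of Menger's Theorem, there are $k$ paths $P_1,\dots,P_k$ from $y$ to $C$ that pairwise meet only in $y$ and meet $C$ only in their last vertices. Label them so that their ends occur in cyclic order on $C$, with indices modulo $k$. These ends divide $C$ into $k$ arcs. Let $Q_i$ be obtained from $C$ by replacing the arc between the ends of $P_i$ and $P_{i+1}$ with $P_i\cup P_{i+1}$. Each $Q_i$ is a cycle with vertices in both $X$ and $Y$, so it meets $B$. Moreover,
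\[
\sum_{i=1}^k|Q_i|=(k-1)|C|+2\sum_{i=1}^k|P_i|\ge(k-1)|C|+2k,
\]
and the longest $Q_i$ satisfies (1).

For (2), let $A$ be the set of vertices of $X$ with a neighbour in $Y$. Suppose that a set $Z$ of fewer than $k$ vertices separates $V(C)$ from $A$ in $G[X]$. Then $Z$ separates the non-empty set $V(C)\setminus Z$ from $Y$ in $G$, which is impossible. By Menger's Theorem, $G[X]$ therefore has $k$ disjoint, possibly trivial, paths $R_1,\dots,R_k$ from $V(C)$ to $A$, where $R_i$ meets $C$ in a single vertex $v_i$.

Since $G[X]$ is connected, we can partition $X$ into connected sets $X_v$, for $v\in V(C)$, such that $v\in X_v$ and $V(R_i)\subseteq X_{v_i}$. Indeed, start with the paths $R_i$ and the remaining vertices of $C$, and repeatedly add an unassigned vertex to a set containing one of its neighbours.

Put $B_i=\delta(Y\cup X_{v_i})$. The set $Y\cup X_{v_i}$ is connected because $R_i$ ends in $A$. Its complement is connected because it consists of the sets $X_v$ along the path $C-v_i$. So $B_i$ is a bond. It contains both edges of $C$ at $v_i$, and all edges of $B$ with no end in $X_{v_i}$. As the sets $X_{v_i}$ are disjoint,
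\[
\sum_{i=1}^k|B_i|\ge(k-1)|B|+2k,
\]
and the largest $B_i$ satisfies (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}
We may assume that $\varepsilon<1/k$. By Observation~\ref{obs:split}, it suffices to construct a $k$-connected graph that is $\big(\frac{k-1}{k}+\varepsilon\big)$-split and is planar if $k=3$.

\subsection{The case $k\ge4$}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp} for $k\ge4$.]
Choose integers $\ell\ge2/\varepsilon$ and $L\ge(2\ell+2)/\varepsilon$. Let $H$ consist of a clique $S$ of size $k$ and $k$ disjoint paths on $L$ vertices each, with every vertex of these paths joined to all of $S$. Choose an integer $m\ge2e(H)/\varepsilon$. Let $T$ be the tree formed by $m$ paths of length $\ell$ with one common end, its centre, and put $n=|V(T)|=m\ell+1$. Obtain $G$ from the disjoint union $H\cup T$ by joining every vertex of $T$ to all of $S$. The graph $G$ is $k$-connected, since each vertex of $S$ is adjacent to all other vertices.

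We first consider cycles. The graph $H$ is Hamiltonian, so $c(G)\ge k(L+1)$. Let $Q$ be a cycle with an edge outside $H$. Since $G-S$ is a forest, $Q$ meets $S$, and $Q-S$ consists of at most $k$ paths. At least one of them lies in $T$ and has at most $2\ell+1$ vertices. Each of the others has at most $L$ vertices. Hence
\[
|Q|\le k+(k-1)L+2\ell+1=(k-1)(L+1)+2\ell+2\le\Big(\frac{k-1}{k}+\varepsilon\Big)c(G).
\]

We next consider bonds. The bond $\delta(V(T))$ shows that $c^*(G)\ge kn$. Let $B$ be a bond with an edge in $H$. Name its sides $X,Y$ so that $j:=|S\cap Y|\le k/2$. We claim that at most $(k-1)n+m$ edges of $B$ lie outside $H$.
\begin{itemize}
\item If $j=0$, then $Y$ lies in one component of $G-S$. This component is not $T$, because $B$ has an edge in $H$. So $B\subseteq E(H)$.
\item If $j=1$, charge each edge of $B$ between $S$ and $T$ to its end in $T$, and each edge of $B\cap E(T)$ to its end in $X$. A vertex of $T$ in $Y$ is charged $k-1$ times. A vertex of $T$ in $X$ is charged at most $3\le k-1$ times, except that the centre may be charged $m+1$ times.
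\item If $j\ge2$, then each vertex of $T$ sends at most $k-2$ edges of $B$ to $S$, and $T$ has fewer than $n$ edges.
\end{itemize}
This proves the claim. Since $m\le\varepsilon n/2$ and $e(H)\le\varepsilon n/2$, we conclude that
\[
|B|\le(k-1)n+m+e(H)\le\Big(\frac{k-1}{k}+\varepsilon\Big)c^*(G).\qedhere
\]
\end{proof}

\subsection{The case $k=3$}
With weighted edges, $K_4$ would already be extremal. Give weight one to the edges of a triangle and weight zero to the other edges. Then the triangle has weight three, and every cycle through the fourth vertex has weight at most two. Subdividing the heavy edges would destroy 3-connectivity, so we use the following gadget instead.

\begin{define}
Let $t,q$ be positive integers. A {\bf $(t,q)$-valve} is a marked graph with exactly $t$ marked vertices, together with a labelling $\alpha,\beta,\gamma$ of the edges at its root, such that
\begin{itemize}
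\item[(a)] some cycle through $\alpha$ and $\beta$ contains all marked vertices, and
\item[(b)] every cycle through $\beta$ and $\gamma$ contains at most $q$ marked vertices.
\end{itemize}
\end{define}

When $q$ is much smaller than $t$, gluing a valve at a cubic vertex acts like putting weight $t$ on the edge corresponding to $\alpha$. Note that a $(q,q)$-valve exists for every $q$. Indeed, starting from $K_4$, truncate vertices other than the root until there are more than $q$ vertices, and mark $q$ non-root vertices. Truncation preserves the existence of a Hamiltonian cycle through $\alpha$ and $\beta$.

\begin{lemma}\label{lem:step}
If a $(t,q)$-valve exists, then for every $m\ge1$ there is an $\big(m(2t+q),\,2qm+2t\big)$-valve.
\end{lemma}

\begin{proof}
Define a graph $F_m$ with vertices $o$, $x_0$, and $x_i,y_i,w_i,g_i,h_i,h_i'$ for $1\le i\le m$. Its edges are those of the path $y_1\cdots y_m$, together with those given by the neighbourhoods
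\[
N(h_i)=\{x_{i-1},w_i,y_i\},\quad N(h_i')=\{w_i,x_i,y_i\},\quad N(g_i)=\{x_{i-1},w_i,x_i\},\quad N(o)=\{x_0,x_m,y_m\}.
\]
We call $h_i,h_i',g_i$ the \emph{sites} of index $i$.

To see that $F_m$ is planar, place $x_i,w_i,g_i,h_i,h_i',y_i$ at the points
\[
(4i,0),\quad(4i-2,0),\quad(4i-2,1),\quad(4i-3,-1),\quad(4i-1,-1),\quad(4i-2,-2),
\]
respectively. Straight edges give a plane drawing of $F_m-o$ with $x_0,x_m,y_m$ on the outer face.

To see that $F_m$ is 3-connected, recall two operations that preserve 3-connectivity \cite{BG}. One subdivides an edge and joins the new vertex to a vertex not incident with that edge. The other subdivides two distinct edges and joins the two new vertices. The graph $F_1$ is the cube, and $F_{m+1}$ arises from $F_m$ in four steps, where the new vertices receive index $m+1$:
\begin{itemize}
\item[(i)] subdivide $ox_m$ by $h$ and $oy_m$ by $y$, and add $hy$;
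\item[(ii)] subdivide $oh$ by $x$, and add $xx_m$;
\item[(iii)] subdivide $hx$ by $w$ and $x_mx$ by $g$, and add $wg$;
\item[(iv)] subdivide $wx$ by $h'$, and add $h'y$.
\end{itemize}

Now glue the root of a separate valve at every site, according to the following table.
\begin{center}
\begin{tabular}{c|c|ccc}
site & valve & $\alpha$ & $\beta$ & $\gamma$\\ \hline
$h_i$ & $(t,q)$ & $h_iy_i$ & $h_ix_{i-1}$ & $h_iw_i$\\
$h_i'$ & $(t,q)$ & $h_i'y_i$ & $h_i'w_i$ & $h_i'x_i$\\
$g_i$ & $(q,q)$ & $g_iw_i$ & $g_ix_i$ & $g_ix_{i-1}$
\end{tabular}
\end{center}
By Proposition~\ref{prop:glue}, the result is a marked graph with root $o$ and $m(2t+q)$ marked vertices. Label its root edges $\alpha=ox_0$, $\beta=ox_m$ and $\gamma=oy_m$. The cycle
\[
o\,x_0\,h_1y_1h_1'w_1g_1x_1\,\cdots\,h_my_mh_m'w_mg_mx_m\,o
\]
of $F_m$ uses, at each site, the edges corresponding to $\alpha$ and $\beta$ in the table. Hence it extends to a cycle through all marked vertices, which verifies (a).

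For (b), consider a cycle through $ox_m$ and $oy_m$. It enters each glued valve at most once, so it contracts to a cycle $Z$ of $F_m-ox_0$. Let $j$ be the least index of a site on $Z$. Such a site exists because $Z$ contains $x_m$. The valves of index $j$ contribute at most $2t+q$ marked vertices.

Let $j<i\le m$. Let $U_i$ consist of all vertices of index less than $i$ other than $x_{i-1}$. In $F_m-ox_0$, the only neighbours of $U_i$ outside $U_i$ are $x_{i-1}$ and $y_i$, and $y_{i-1}y_i$ is the only edge from $U_i$ to $y_i$. Since $Z$ meets $U_i$ and contains $o$, it must use $y_{i-1}y_i$. The other edge of $Z$ at $y_i$ is $y_iy_{i+1}$ if $i<m$, by the same argument, and is $oy_m$ if $i=m$. So $Z$ uses neither $h_iy_i$ nor $h_i'y_i$. Consequently, each of the three valves of index $i$ contributes at most $q$ marked vertices.

Moreover, $Z$ misses one of the three sites of index $i$. Otherwise it would contain the path $x_{i-1}h_iw_ih_i'x_i$, and hence also the path $x_{i-1}g_ix_i$. These two paths form a cycle avoiding $o$, a contradiction.

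Thus our cycle contains at most $2t+q+2q(m-1)\le2qm+2t$ marked vertices.
\end{proof}

\begin{lemma}\label{lem:valve}
For every $\varepsilon>0$, there is a $(t,q)$-valve with $q\le\varepsilon t$.
\end{lemma}

\begin{proof}
As $m\to\infty$, the ratio $m(2t+q)/(2qm+2t)$ tends to $t/q+1/2$. So Lemma~\ref{lem:step} can always increase the ratio $t/q$ by at least $1/4$. Apply it repeatedly, starting from a $(1,1)$-valve.
\end{proof}

We can now imitate the weighted $K_4$. Planar duality then supplies the other half of the construction.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp} for $k=3$.]
Fix a $(t,q)$-valve with $q\le\varepsilon t$. Take $K_4$ on the vertices $o,a_1,a_2,a_3$, with indices modulo $3$. At each $a_i$ glue a copy of the valve so that $\alpha,\beta,\gamma$ correspond to $a_ia_{i+1}$, $a_ia_{i-1}$, $a_io$, respectively. Let $W$ be the resulting marked graph with root $o$.

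The triangle $a_1a_2a_3$ extends to a cycle of $W-o$ through all $3t$ marked vertices. A cycle of $W$ through $o$ contracts to a cycle of $K_4$ that misses some edge $a_ia_{i+1}$. It contains at most $q$ marked vertices of the valve at $a_i$, and hence at most $2t+q$ in total.

Let $G_1=W_r$, $o_1=o$ and $M=3t\cdot3^r$. By Lemma~\ref{lem:inflate}, for sufficiently large $r$ we have
\begin{equation}\label{eq:G1}
c(G_1-o_1)\ge M,\qquad c(G_1,o_1)\le\Big(\frac23+\frac\varepsilon2\Big)M,\qquad c^*(G_1)+6\le\frac\varepsilon2M.
\end{equation}

Let $J$ be the dual of $G_1$. The vertex $o_1$ corresponds to a triangular face $f$ of $J$. Obtain $G_2$ from $J$ by adding a vertex $o_2$ inside $f$ and joining it to the three vertices of $f$. Then $G_2$ is 3-connected and planar, and it has the following properties.
\begin{itemize}
\item We have $c(G_2)\le c(J)+1=c^*(G_1)+1$, since the neighbours of $o_2$ are pairwise adjacent.
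\item Some bond of $G_2$ of size at least $M$ has no edge at $o_2$. Indeed, a longest cycle of $G_1-o_1$ corresponds to a bond of $J$ with all three vertices of $f$ on one side, and we add $o_2$ to that side.
\item We have $c^*(G_2,o_2)\le c(G_1,o_1)+3$. To see this, consider a bond other than $\delta(\{o_2\})$ that has an edge at $o_2$. Then $o_2$ has neighbours on both sides, and deleting $o_2$ leaves both sides connected. We obtain a bond of $J$ containing an edge of $f$, which corresponds to a cycle of $G_1$ through $o_1$.
\end{itemize}

Let $G$ be obtained by gluing $G_1$ and $G_2$ at $o_1$ and $o_2$. It is 3-connected and planar. We have $c(G)\ge M$ by \eqref{eq:G1}, and $c^*(G)\ge M$ by Lemma~\ref{lem:glue}(3). By Lemma~\ref{lem:glue}(1) and (2), every cycle with an edge outside $H_1$, and every bond with an edge in $H_1$, has at most
\[
c(G_1,o_1)+c^*(G_1)+6\le\Big(\frac23+\varepsilon\Big)M
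\]
edges. Hence $G$ is $\big(\frac23+\varepsilon\big)$-split, and the proof is complete.
\end{proof}

\section{Concluding remarks}
We have shown that a longest cycle and a largest bond can avoid each other at every connectivity, and that the covering arguments of Section~4 give the optimal constants. Planarity in Theorem~\ref{thm:sharp} cannot be achieved for $k\ge4$ and small $\varepsilon$, because 4-connected planar graphs are Hamiltonian.

The graphs in Theorem~\ref{thm:cubic} are cubic, but the extremal graphs for $k=3$ are not. In Lemma~\ref{lem:step}, the vertices $y_i$ of degree four are what force a cycle to pass through the valves in the unfavourable way. We do not know the optimal constants in the cubic case.

\begin{problem}
Can the constant $2/3$ in either item of Theorem~\ref{thm:lower} be improved for 3-connected cubic graphs?
\end{problem}

All our counterexamples have a small separator between a part with long cycles and a part with large bonds, and the two parts look very different. This suggests testing Conjecture~\ref{conj:Wu} on symmetric graphs. A positive answer below would follow, for all large graphs, from Thomassen's conjecture that every sufficiently large connected vertex-transitive graph is Hamiltonian.

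\begin{problem}
Does every longest cycle meet every largest bond in a connected vertex-transitive graph?
\end{problem}

\end{document}
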